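\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Schur $Q$-polynomials on elliptic lattices]
{Schur $Q$-polynomials, elliptic lattices\\ and Christoffel--Darboux kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosengren showed that a Schur $Q$-polynomial evaluated on a geometric progression is a multivariable Christoffel--Darboux kernel, and hence a determinant. We extend this from one parameter to five, with the geometric progression replaced by an elliptic lattice, and prove that our conditions are necessary as well as sufficient. Special cases include determinant formulas for Ivanov's multiparameter $Q$-polynomials and for an elliptic analogue. For Ivanov's polynomials in at least six variables, we also prove a converse that involves only a single alphabet.
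\end{abstract}

\maketitle

\section{Introduction}

Schur polynomials are determinants, whereas Schur $Q$-polynomials are in general only pfaffians. For a strict partition $\lambda$ of length $m$, the latter are given by
\begin{equation}\label{Qdef}
Q_\lambda(x_0,\dots,x_n)=2^m\sum_{k_1,\dots,k_m=0}^n\,\prod_{1\le i<j\le m}\frac{x_{k_j}-x_{k_i}}{x_{k_j}+x_{k_i}}\prod_{i=1}^m w_{k_i}x_{k_i}^{\lambda_i},
\qquad w_k=\prod_{j\ne k}\frac{x_k+x_j}{x_k-x_j}.
\end{equation}
Rosengren \cite{R} found that the case $x_k=q^k$, which $q$-enumerates marked shifted tableaux, is exceptional. There $Q_\lambda=2^mP_n(q^{\lambda_1},\dots,q^{\lambda_m})$ for a polynomial $P_n$. His central result \cite[Theorem 5.4]{R} identifies $P_n$ with a multivariable Christoffel--Darboux kernel. Equivalently, $\prod_{i<j}(1-q^{\lambda_i+\lambda_j})\,Q_\lambda$ is a determinant of one-row polynomials \cite[Corollary 5.8]{R}. From this he derived multiple hypergeometric formulas that are regular at $q=1$.

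Our purpose is to find out how far this theorem extends. With $y=(1+q^\lambda)/(1-q^\lambda)$, the power $q^{k\lambda}$ is proportional, as a function of $k$, to $(y-1)^k(y+1)^{n-k}$. We replace it by an arbitrary product
$$U_k(y)=(y+\alpha_0)\dotsm(y+\alpha_{k-1})\,(y+\beta_{k+1})\dotsm(y+\beta_n),$$
and let the $x_k$ be arbitrary too. Thus, we study
\begin{equation}\label{pdef}
p_n(y_1,\dots,y_m)=\sum_{k_1,\dots,k_m=0}^n\,\prod_{1\le i<j\le m}\frac{x_{k_j}-x_{k_i}}{x_{k_j}+x_{k_i}}\prod_{i=1}^m w_{k_i}U_{k_i}(y_i).
\end{equation}

Our main result, Theorem \ref{main}, says that under a non-degeneracy assumption the identity
\begin{equation}\label{det}
\prod_{1\le i<j\le m}(y_i+y_j)\;p_n(y_1,\dots,y_m)=\det_{1\le i,j\le m}\big(p_{n+j-1}(y_i)\big)
\end{equation}
holds for all $m$ and $n$ \emph{if and only if}
\begin{equation}\label{lat}
\Phi(x_k,x_{k+1})=0,\qquad \alpha_k=\psi(x_k,x_{k+1}),\qquad \beta_{k+1}=\psi(x_{k+1},x_k)
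\end{equation}
for all $k$. Here, for some constants $A,B,C,D,c,d$,
$$\Phi(x,x')=A+2Bxx'+C(x^2+x'^2)+Dx^2x'^2,\qquad
\psi(x,x')=B+\frac{c+Cx'}{x}+(d+Dx')x.$$
In fact, the mere existence of a Christoffel--Darboux formula for $m=2$ forces \eqref{lat}. If one is required on every segment of the alphabet, then even the product form of $U_k$ is forced (Corollary \ref{anyf}).

Generically, \eqref{lat} makes $x_k$ a constant multiple of $\sn(u+kh)$. Up to scaling there are five parameters: the modulus, $u$, $h$, $c$ and $d$. We work out the following cases.
\begin{itemize}
\item Geometric progressions, see Remark \ref{ros} and Corollary \ref{qcor}. We recover Rosengren's theorem, in a form whose limit $q\to1$ is
\begin{equation}\label{one}
\prod_{1\le i<j\le m}(\lambda_i+\lambda_j)\,Q_\lambda(1^n)=\det_{1\le i,j\le m}\big(\lambda_i^{m-j}Q_{(\lambda_i)}(1^{n+j-1})\big).
\end{equation}
\item Askey--Wilson lattices and arithmetic progressions, see Corollaries \ref{qcor} and \ref{acor}. The powers $x^\lambda$ are replaced by polynomials of Abel--Rothe type. This covers Ivanov's multiparameter $Q$-polynomials \cite{I} with parameters on a matching lattice.
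\item Elliptic lattices, see Corollary \ref{ecor}. The powers are replaced by rational functions.
\item Lattices $x_k=(1+aq^k)/(1-aq^k)$, see Corollary \ref{hcor}. This adds a free parameter to the hypergeometric sum in \cite[Theorem 6.1]{R}, and gives that theorem when $a=\sqrt q$.
\end{itemize}
Our second result, Theorem \ref{single}, is a converse for Ivanov's polynomials on one fixed alphabet. In particular, for ordinary $Q$-polynomials nothing but a geometric progression works. This theorem assumes at least six letters, none equal to one of Ivanov's parameters; we do not treat the remaining cases.

We now comment on related work. Expanded in Schur polynomials, Rosengren's theorem is a bounded version of an identity of Kawanaka. In that form it was extended to Macdonald polynomials by Rains and Warnaar \cite{RW}, and Rains \cite{Ra1,Ra2} obtained elliptic identities of Kawanaka type. To our knowledge, neither \eqref{det} under \eqref{lat} nor a converse has appeared. We have not determined whether the special case in Corollary \ref{ecor} can also be extracted from Rains's transformations. Biquadratic lattices are familiar from rational interpolation \cite{SZ}, and the reduction of pfaffians with entries $(a_ib_j-a_jb_i)/(y_i+y_j)$ to determinants goes back to Sundquist \cite{Su}. Our proof of Theorem \ref{heine} follows the method of \cite[Appendix]{R}. The main new step is Proposition \ref{key}, which decides exactly when that method applies.

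The paper is organized as follows. After the preliminaries in Section \ref{pre}, we explain the origin of \eqref{lat} in Section \ref{els} and prove the main theorem in Section \ref{cds}. Sections \ref{exs} and \ref{hys} contain the special cases, and Section \ref{sis} the converse for a single alphabet.

\section{Preliminaries}\label{pre}

We write $\Delta(y)=\prod_{i<j}(y_j-y_i)$, and $V_n$ for the space of complex polynomials of degree at most $n$.

\subsection{Generalized $Q$-polynomials}

Call a sequence $(x_k)$ \emph{admissible} if its terms are non-zero and have distinct squares. For functions $f_1,\dots,f_m$ on an admissible alphabet $x_0,\dots,x_n$, let $\langle f_1,\dots,f_m\rangle$ denote the sum \eqref{pdef} with $U_{k_i}(y_i)$ replaced by $f_i(x_{k_i})$. Given functions $f_0=1,f_1,f_2,\dots$, put
$$Q^f_\lambda(x_0,\dots,x_n)=2^m\langle f_{\lambda_1},\dots,f_{\lambda_m}\rangle.$$
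When $f_j$ is a polynomial of degree $j$, these are, up to the factor $2^m$, Okada's generalized $P$-functions \cite[Section 2.1]{O}. The case $f_j(x)=(x-a_0)\dotsm(x-a_{j-1})$, with $a_0=0$, gives Ivanov's polynomials $Q_\lambda(x|a)$. They are weighted sums over marked shifted tableaux \cite[Theorem 4.3]{I}.

\begin{lemma}\label{wl}
Let $S_{jk}=(x_j-x_k)/(x_j+x_k)$. Put $\ep=1$ for $n$ odd and $\ep=0$ for $n$ even.
\begin{enumerate}
\item[(a)] $\sum_kw_k=1-\ep$ and $\sum_kw_kS_{kj}=\ep$.
\item[(b)] If $n-m$ is even, then $\langle f_1,\dots,f_m,1\rangle=\langle f_1,\dots,f_m\rangle$.
\item[(c)] If $n$ is odd, then $\sum_kw_kw_lS_{lk}S_{kj}=\delta_{jl}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing residues and the values at $0$ and $\infty$ gives
\begin{equation}\label{pfe}
\prod_{k=0}^n\frac{z+x_k}{z-x_k}=\ep+\sum_{k=0}^nw_k\frac{z+x_k}{z-x_k}.
\end{equation}
Taking $z=\infty$ and $z=-x_j$ gives (a). Next, $w_kS_{kl}$ is the weight of $x_k$ in the alphabet with $x_l$ removed. Hence (b) follows by applying (a) to the sum over the last index. For (c), put $z=-x_j$ in \eqref{pfe} for the alphabet with $x_l$ removed.
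\end{proof}

\subsection{The polynomials $p_{rs}$}

Fix an admissible sequence $(x_k)_{k\ge0}$ and sequences $(\alpha_k)_{k\ge0}$, $(\beta_k)_{k\ge1}$ such that
\begin{equation}\label{nd}
\alpha_i\ne\beta_j,\qquad 0\le i<j.
\end{equation}
For $r\le k\le s$, let
$$U^{rs}_k(y)=\prod_{j=r}^{k-1}(y+\alpha_j)\prod_{j=k+1}^s(y+\beta_j).$$
Let $p_{rs}$ be the sum \eqref{pdef} formed from these polynomials and the alphabet $x_r,\dots,x_s$, so that $p_n=p_{0n}$. We also write
$$\kappa_{ij}=\frac{x_i+x_j}{x_i-x_j}\,(\beta_j-\alpha_i),\qquad i<j.$$
Since $U_k^{rs}(-\alpha_r)=0$ for $k>r$, we have, for $r<s$,
\begin{equation}\label{spec}
p_{rs}(-\alpha_r,y_2,\dots,y_m)=\prod_{j=r+1}^s\kappa_{rj}\prod_{i=2}^m(y_i+\alpha_r)\;p_{r+1,s}(y_2,\dots,y_m).
\end{equation}
The same specialization determines, by induction, the constant in
\begin{equation}\label{van}
\det_{0\le i,k\le n}\big(U_k(y_i)\big)=\prod_{0\le i<j\le n}(\beta_j-\alpha_i)\;\Delta(y_0,\dots,y_n).
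\end{equation}
Thus, \eqref{nd} says precisely that the $U_k$ form a basis of $V_n$ for each $n$. In particular, $p_n(y_1,\dots,y_m)$ is not identically zero when $m\le n+1$.

\subsection{Skew-symmetric forms and pfaffians}

Define a skew-symmetric form on $V_{s-r}$ by $S^{rs}(U_j^{rs},U_k^{rs})=S_{jk}$, and write $S=S^{0n}$. If $n+1-m=2l$, then
\begin{equation}\label{nimmo}
\Big(\ev_{y_1}\wedge\dots\wedge\ev_{y_m}\wedge\frac{S^{\wedge l}}{l!}\Big)(U_0,\dots,U_n)=\prod_{0\le i<j\le n}S_{ij}\;p_n(y_1,\dots,y_m),
\end{equation}
where $\ev_y(f)=f(y)$. This is Nimmo's formula \cite{N}. To verify it, expand the left-hand side according to the vectors $U_{k_1},\dots,U_{k_m}$ that are evaluated. The remaining set $J$ of indices contributes the pfaffian of $(S_{ij})_{i,j\in J}$. By Schur's evaluation, this is the product of the $S_{ij}$ with $i<j$ in $J$. After division by $\prod_{0\le i<j\le n}S_{ij}$, each term becomes the corresponding term of \eqref{pdef}.

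We call a skew-symmetric form $S$ on $V_n$ a \emph{Hankel form} if
$$S(yf,g)+S(f,yg)=0,\qquad f,g\in V_{n-1}.$$
Then $(-1)^iS(y^i,y^j)$ depends only on $i+j$, and it vanishes when $i+j$ is even. Denote its value for $i+j=2k+1$ by $L[t^k]$. Viewing even polynomials in $y$ as polynomials in $t=y^2$, we obtain
\begin{equation}\label{L}
S(f,g)=L\left[\frac{f(-y)g(y)-f(y)g(-y)}{2y}\right].
\end{equation}
This identity determines the functional $L$ uniquely on polynomials of degree at most $n-1$ in $t$.

The next lemma is a variant of Lander's theorem that the inverse of a Bezoutian is a Hankel matrix \cite{L}. Let $\cU$ be a finite-dimensional space of functions on a set, with a skew-symmetric form $S$. For $K\in\cU\otimes\cU$ and a linear functional $\mu$, write $K\mu=(1\otimes\mu)K$. We call $K$ a \emph{reproducing kernel} if $S(K\mu,g)=\mu(g)$ for all $\mu$ and all $g\in\cU$. In that case, every element of $\cU$ has the form $K\mu$. By Lemma \ref{wl}(c), $p_n(y,z)$ is a reproducing kernel for $(V_n,S^{0n})$ when $n$ is odd.

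\begin{lemma}\label{disp}
Let $K$ be a reproducing kernel and $\eta$ a function with $\eta\,\cU\not\subseteq\cU$. Suppose that
$$(\eta\otimes1+1\otimes\eta)K=F\otimes G-G\otimes F$$
for some functions $F,G$. Then $\cU_1=\{f\in\cU:\eta f\in\cU\}$ has codimension one in $\cU$, and $S(\eta f,g)+S(f,\eta g)=0$ for $f,g\in\cU_1$.
\end{lemma}

\begin{proof}
Reducing both tensor factors modulo $\cU$ shows that $F$ and $G$ are linearly dependent modulo $\cU$. After a unimodular substitution, we may assume that $G\in\cU$. For any functional $\mu$ on the space of all functions,
$$\eta\,K\mu+K(\mu\circ\eta)=\mu(G)F-\mu(F)G.$$
Hence $F\notin\cU$, and $f=K\mu$ lies in $\cU_1$ exactly when $\mu(G)=S(f,G)$ vanishes. For such $f$, we may choose $\mu$ so that also $\mu(F)=0$. Then $\eta f=-K(\mu\circ\eta)$, so that $S(\eta f,g)=-\mu(\eta g)=-S(f,\eta g)$ for $g\in\cU_1$.
\end{proof}

\section{Relation to elliptic lattices}\label{els}

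\begin{proposition}\label{key}
If \eqref{lat} holds for $0\le k<n$, then $S^{0n}$ is a Hankel form. Conversely, if $n\ge3$ and $S^{0n}$ is a Hankel form, then \eqref{lat} holds for $0\le k<n$, with constants that are uniquely determined by the equations for $k=0,1,2$.
\end{proposition}

\begin{proof}
For $0\le k<n$, let $W_k=U_k/(y+\beta_{k+1})=U_{k+1}/(y+\alpha_k)$. Then
$$(\alpha_k-\beta_{k+1})W_k=U_{k+1}-U_k,\qquad(\alpha_k-\beta_{k+1})\,yW_k=\alpha_kU_k-\beta_{k+1}U_{k+1}.$$
By the first identity, the $W_k$ form a basis of $V_{n-1}$. Thus $S$ is a Hankel form if and only if
$$T_{ij}=S(U_{i+1}-U_i,\ \alpha_jU_j-\beta_{j+1}U_{j+1})$$
is symmetric in $i$ and $j$.

Write $x,x',\xi,\xi'$ for $x_i,x_{i+1},x_j,x_{j+1}$. Since
$$\frac{x'-\xi}{x'+\xi}-\frac{x-\xi}{x+\xi}=\frac{2\xi(x'-x)}{(x+\xi)(x'+\xi)},$$
we have
$$T_{ij}=\frac{2(x'-x)(\xi'-\xi)}{(x+\xi)(x'+\xi)(x+\xi')(x'+\xi')}\;\mathbf e_i\cdot\mathbf v_j,$$
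where
$$\mathbf e_i=(1,\,x+x',\,xx'),\qquad
\mathbf v_j=\frac{\alpha_j\xi\,(\xi'^2,\xi',1)-\beta_{j+1}\xi'\,(\xi^2,\xi,1)}{\xi'-\xi}.$$
The prefactor is symmetric and non-zero, so the condition is $\mathbf e_i\cdot\mathbf v_j=\mathbf e_j\cdot\mathbf v_i$.

This condition holds if $\mathbf v_j=H\mathbf e_j$ for all $j$, with $H$ a symmetric matrix. Conversely, suppose that it holds and that $n\ge3$. The vectors $\mathbf e_0,\mathbf e_1,\mathbf e_2$ are independent, as one sees by evaluating the quadratics $(z+x_i)(z+x_{i+1})$ at $z=-x_1$. Define $H$ by $H\mathbf e_i=\mathbf v_i$ for $i\le2$. Then $H$ is symmetric. For any $j$ and any $i\le2$,
$$\mathbf e_i\cdot\mathbf v_j=\mathbf e_j\cdot H\mathbf e_i=\mathbf e_i\cdot H\mathbf e_j,$$
so $\mathbf v_j=H\mathbf e_j$.

Finally, write a general symmetric matrix as
$$H=\begin{pmatrix}-A&c&C-B\\c&C&-d\\C-B&-d&-D\end{pmatrix}.$$
Take scalar products with the basis $(1,-\xi-\xi',\xi\xi')$, $(0,1,-\xi)$, $(0,1,-\xi')$ of $\mathbb C^3$. For $\mathbf v_j$ they are $0$, $\xi\alpha_j$, $\xi'\beta_{j+1}$. For $H\mathbf e_j$ they are $-\Phi(\xi,\xi')$, $\xi\psi(\xi,\xi')$, $\xi'\psi(\xi',\xi)$. Hence $\mathbf v_j=H\mathbf e_j$ is equivalent to \eqref{lat} with $k=j$.
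\end{proof}

\section{Relation to Christoffel--Darboux kernels}\label{cds}

Until Theorem \ref{main}, we assume \eqref{lat} for all $k$. This assumption is invariant under shifting the indices. Thus every $S^{rs}$ is a Hankel form, with a functional $L_{rs}$ as in \eqref{L}, and every result on $p_n$ applies to $p_{r,r+n}$. Since $U_k^{r,s+1}=(y+\beta_{s+1})U_k^{rs}$ and $U_k^{r-1,s}=(y+\alpha_{r-1})U_k^{rs}$, the uniqueness of the functionals gives
\begin{equation}\label{LL}
L_{rs}[h]=L_{r,s+1}\big[(\beta_{s+1}^2-t)h\big]=L_{r-1,s}\big[(\alpha_{r-1}^2-t)h\big],\qquad\deg_th<s-r.
\end{equation}

\begin{theorem}\label{heine}
For $m\le n+1$ and $l=\lfloor(n+1-m)/2\rfloor$,
$$p_n(y_1,\dots,y_m)=\prod_{0\le i<j\le n}\kappa_{ij}\;\Delta(y)\det_{0\le i,j<l}\Big(L_{0n}\Big[t^{i+j}\prod_{k=1}^m(y_k^2-t)\Big]\Big).$$
In particular, $p_n/\Delta(y)$ is a symmetric polynomial in $y_1^2,\dots,y_m^2$.
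\end{theorem}

This determinant is the moment form of a multivariable Christoffel--Darboux kernel, cf.\ \cite[Section 2.5]{R}. The last assertion extends the hyperoctahedral symmetry in \cite[Corollary 5.5]{R}.

\begin{proof}
Suppose first that $n+1-m=2l$. By Lagrange interpolation, $L_{0n}[h]=\sum_{\tau=1}^nc_\tau h(\tau^2)$ for some $c_\tau$. Then $S=\sum_\tau(c_\tau/2\tau)\ev_{-\tau}\wedge\ev_\tau$. Inserting this in \eqref{nimmo} and using \eqref{van}, we get
\begin{align*}
\frac{p_n(y)}{\prod_{i<j}\kappa_{ij}}&=\frac1{l!}\sum_{\tau_1,\dots,\tau_l}\prod_{a=1}^l\frac{c_{\tau_a}}{2\tau_a}\;\Delta(y_1,\dots,y_m,-\tau_1,\tau_1,\dots,-\tau_l,\tau_l)\\
&=\frac{\Delta(y)}{l!}\sum_{\tau_1,\dots,\tau_l}\Delta(\tau_1^2,\dots,\tau_l^2)^2\prod_{a=1}^lc_{\tau_a}\prod_{k=1}^m(y_k^2-\tau_a^2).
\end{align*}
The Cauchy--Binet formula gives the result.

If $n+1-m=2l+1$, apply the previous case with $m+1$ variables and take the coefficient of $y_{m+1}^n$. The $U_k$ are monic, so by Lemma \ref{wl}(b) the left-hand side gives $p_n(y_1,\dots,y_m)$. Since $n=m+2l$, the right-hand side gives the stated expression.
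\end{proof}

We need the following version of Christoffel's formula.

\begin{lemma}\label{chr}
With $m$ and $l$ as above, let $h_1(t),\dots,h_m(t)$ have degree less than $l+m$ and satisfy $L_{0n}[t^ih_j]=0$ for $0\le i<l$. Then $\det(h_j(y_i^2))$ is a constant multiple of $\prod_{i<j}(y_i+y_j)\,p_n(y_1,\dots,y_m)$.
\end{lemma}

\begin{proof}
Consider the functionals $\ev_{y_1^2},\dots,\ev_{y_m^2}$ and $h\mapsto L_{0n}[t^ih]$, $0\le i<l$, on $V_{l+m-1}$. Compute their determinant in the unitriangular basis consisting of $1,\dots,t^{m-1}$ and $t^j\prod_k(t-y_k^2)$, $0\le j<l$. By Theorem \ref{heine}, it is a non-zero constant times $\prod_{i<j}(y_i+y_j)\,p_n$, so it is not identically zero. We may assume that the $h_j$ are independent. In a basis that begins with them, the same determinant is a constant times $\det(h_j(y_i^2))$.
\end{proof}

We now turn to the one-variable polynomials $p_{rs}=p_{rs}(y)$. By Theorem \ref{heine}, $p_{rs}$ is a polynomial in $t=y^2$ of degree at most $\lfloor(s-r)/2\rfloor$. By Lemma \ref{wl}(a), it is monic of degree $(s-r)/2$ when $s-r$ is even. The same lemma shows that $S^{rs}(p_{rs},g)$ vanishes for $s-r$ even, and is the coefficient of $y^{s-r}$ in $g$ for $s-r$ odd. Taking $g=y^{2i+1}$ gives
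\begin{equation}\label{orth}
L_{rs}[t^ip_{rs}]=\delta_{2i+1,s-r},\qquad 1\le2i+1\le s-r.
\end{equation}

\begin{lemma}\label{cont}
For $r<s$,
$$p_{r,s+1}(y)-\kappa_{r,s+1}\,p_{rs}(y)=(y^2-\alpha_r^2)\,p_{r+1,s}(y).$$
\end{lemma}

\begin{proof}
Let $n=s-r$, $l=\lfloor n/2\rfloor$ and $h=p_{r,s+1}-(t-\alpha_r^2)p_{r+1,s}$. Then $\deg_th\le l$, since for odd $n$ the leading terms cancel. For $0\le i<l$, \eqref{LL} and \eqref{orth} give
\begin{align*}
L_{rs}[t^ih]&=L_{r,s+1}\big[(\beta_{s+1}^2-t)t^ip_{r,s+1}\big]+L_{r+1,s}[t^ip_{r+1,s}]\\
&=-\delta_{2i+3,n+1}+\delta_{2i+1,n-1}=0.
\end{align*}
By Lemma \ref{chr}, $h$ is a multiple of $p_{rs}$. Putting $y=-\alpha_r$ and using \eqref{spec} shows that the multiplier is $\kappa_{r,s+1}$.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{main}
Let $(x_k)_{k\ge0}$ be admissible and assume \eqref{nd}. The following are equivalent.
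\begin{enumerate}
\item[(i)] For each odd $n$, there are functions $F,G$ with
$$(y+z)\,p_n(y,z)=F(y)G(z)-G(y)F(z).$$
\item[(ii)] The determinant formula \eqref{det} holds for all $m\ge1$ and $n\ge0$.
\item[(iii)] There are constants $A,B,C,D,c,d$ such that \eqref{lat} holds for all $k\ge0$.
\end{enumerate}
Moreover, {\rm(iii)} implies {\rm(ii)} without the assumption \eqref{nd}.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). If (i) holds, Lemma \ref{disp} with $\cU=V_n$ and $\eta(y)=y$ shows that $S^{0n}$ is a Hankel form for each odd $n$. Proposition \ref{key} then gives (iii).

Assume (iii). If $m>n+1$, the left-hand side of \eqref{det} vanishes. So does the determinant, whose columns are polynomials in $t$ of degree at most $m-2$.

Let $m\le n+1$ and $l=\lfloor(n+1-m)/2\rfloor$. For $n\le s\le n+m-1$, we have $\deg_tp_s\le\lfloor(n+m-1)/2\rfloor=l+m-1$. For $0\le i<l$, we have $2(i+s-n)+1<s$, so \eqref{LL} and \eqref{orth} give
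$$L_{0n}[t^ip_s]=L_{0s}\Big[t^i\prod_{k=n+1}^s(\beta_k^2-t)\,p_s\Big]=0.$$
By Lemma \ref{chr}, the determinant in \eqref{det} is a constant multiple of the left-hand side.

We show by induction on $m$ that the constant is $1$. The case $m=1$ is trivial. By Lemma \ref{cont}, column operations turn the columns into
$$p_{0n}(y_i),\quad(y_i^2-\alpha_0^2)p_{1n}(y_i),\quad\dots,\quad(y_i^2-\alpha_0^2)p_{1,n+m-2}(y_i).$$
Put $y_1=-\alpha_0$, expand along the first row, and apply the induction hypothesis to the shifted data. The determinant becomes
$$\prod_{j=1}^n\kappa_{0j}\prod_{i=2}^m(y_i^2-\alpha_0^2)\prod_{2\le i<j\le m}(y_i+y_j)\;p_{1n}(y_2,\dots,y_m).$$
This is non-zero, and by \eqref{spec} it equals the left-hand side of \eqref{det} at $y_1=-\alpha_0$.

Finally, changing $d$ to $d+\delta$ changes $\alpha_i-\beta_j$ by $\delta(x_i-x_j)$. Hence \eqref{nd} can be removed by continuity.
\end{proof}

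\begin{remark}\label{ros}
Let $m\le n+1$. In \eqref{det}, replace each column $p_{0s}$ except the last by $\kappa_{0,s+1}p_{0s}-p_{0,s+1}$, and move the last column to the front. Applying Lemma \ref{cont} and iterating, we obtain
\begin{multline*}
\det_{1\le i,j\le m}\Big(\prod_{k=0}^{j-2}(y_i^2-\alpha_k^2)\;p_{j-1,n+m-j}(y_i)\Big)\\
=\prod_{r=0}^{m-2}\prod_{s=n+1}^{n+m-1-r}\kappa_{rs}\prod_{i<j}(y_i+y_j)\;p_n(y_1,\dots,y_m).
\end{multline*}
The data $x_k=q^k$, $\alpha_k=-1$, $\beta_k=1$ satisfy \eqref{lat}, see Section \ref{aws}. For them, $p_{rs}=p_{s-r}$ and $p_n(y)=\prod_i(y_i+1)^nP_n(v)$, where $v_i=(y_i-1)/(y_i+1)$. The identity above is then \cite[Corollary 5.8]{R}, while \eqref{det} reads
\begin{equation}\label{geo}
\prod_{i<j}(1-v_iv_j)\,P_n(v_1,\dots,v_m)=\det_{1\le i,j\le m}\big((1-v_i)^{m-j}P_{n+j-1}(v_i)\big).
\end{equation}
\end{remark}

\begin{remark}
Condition (iii) allows $\Phi=0$. The alphabet is then arbitrary, and $\alpha_k=\beta_k=c/x_k+dx_k$. For $d=0$ and $m=2$, this case amounts to the known generating function for two-row $Q$-polynomials, cf.\ \cite[Section 8]{I}.
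\end{remark}

We now translate the theorem to $Q$-polynomials. Suppose that there are numbers $y_\lambda$ with
\begin{equation}\label{rec}
(y_\lambda+\beta_{k+1})f_\lambda(x_{k+1})=(y_\lambda+\alpha_k)f_\lambda(x_k),\qquad\lambda\ge1,\ k\ge0.
\end{equation}
If no $y_\lambda+\beta_j$ vanishes, then for $0\le k\le s$,
\begin{equation}\label{fU}
f_\lambda(x_k)=f_\lambda(x_0)\,\frac{U_k^{0s}(y_\lambda)}{\prod_{j=1}^s(y_\lambda+\beta_j)}.
\end{equation}
Inserting this in \eqref{det} gives the following identity.

\begin{corollary}\label{Qc}
Under \eqref{lat} and \eqref{rec}, with all $y_{\lambda_i}+\beta_j\ne0$,
$$\prod_{i<j}(y_{\lambda_i}+y_{\lambda_j})\,Q^f_\lambda(x_0,\dots,x_n)
=\det_{1\le i,j\le m}\Big(\prod_{k=n+1}^{n+j-1}(y_{\lambda_i}+\beta_k)\;Q^f_{(\lambda_i)}(x_0,\dots,x_{n+j-1})\Big).$$
\end{corollary}

The converse requires no assumption on the form of the functions $f_\lambda$. Recall that a skew-symmetric kernel has rank at most two exactly when it can be written $F\otimes G-G\otimes F$.

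\begin{corollary}\label{anyf}
Let $f_0=1,f_1,\dots$ be functions on an admissible sequence $(x_k)_{k\ge0}$. Assume that no non-trivial linear combination of the sequences $u_k=(f_\lambda(x_k))_{\lambda\ge0}$ has finite support. Let $\eta_0=0,\eta_1,\dots$ be distinct. Suppose that $(\eta_\lambda+\eta_\mu)\langle f_\lambda,f_\mu\rangle$ has rank at most two on every alphabet $x_r,\dots,x_s$ with $s-r$ odd. Then \eqref{rec} holds with $y_\lambda=1/\eta_\lambda$, for data satisfying \eqref{lat}.
\end{corollary}

\begin{proof}
Apply Lemma \ref{disp} to the span $\cU$ of $u_k$ and $u_{k+1}$. We have $\eta\,\cU\not\subseteq\cU$, since an eigenvector of $\eta$ has finite support. We obtain $f\in\cU$ such that $\eta f$ is a non-zero element of $\cU$. It vanishes at $\lambda=0$, so it is a multiple of $u_{k+1}-u_k$. Thus
$$u_{k+1}-u_k=\eta\,(\alpha_ku_k-\beta_{k+1}u_{k+1})$$
for some $\alpha_k,\beta_{k+1}$, which is \eqref{rec}.

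For each $s$, \eqref{fU} now holds for all but finitely many $\lambda$. Hence the $U_k^{0s}$ are independent, which gives \eqref{nd}. For odd $n$, the polynomial $(y+z)p_n(y,z)$ has rank at most two when $y$ and $z$ range over an infinite set. It therefore has rank at most two, and Theorem \ref{main} applies.
\end{proof}

\section{Determinantal identities for $Q$-polynomials}\label{exs}

In this section and the next, parameters are generic. The resulting identities extend by continuity to all values where they make sense. As before, $f_0=1$.

\subsection{Askey--Wilson lattices}\label{aws}

Let $z_k=zq^k$ and $x_k=z_k+e/z_k$. For $\lambda\ge1$, put
\begin{equation}\label{abel}
f_\lambda(z+e/z)=q^{-\binom\lambda2}(z+e/z)\prod_{j=1}^{\lambda-1}\big(q^jz+q^{\lambda-j}e/z-\gamma(1-q^\lambda)\big).
\end{equation}
The right-hand side is invariant under $z\mapsto e/z$, so $f_\lambda$ is a monic polynomial of degree $\lambda$. By telescoping,
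$$\frac{f_\lambda(x_{k+1})}{f_\lambda(x_k)}=\frac{x_{k+1}}{x_k}\cdot\frac{q^\lambda z_k+e/z_k-\gamma(1-q^\lambda)}{z_{k+1}+q^\lambda e/z_{k+1}-\gamma(1-q^\lambda)}.$$
This is \eqref{rec}, with
$$y_\lambda=\frac{1+q^\lambda}{1-q^\lambda},\qquad\alpha_k=\frac{-z_k+e/z_k-2\gamma}{x_k},\qquad\beta_k=\frac{z_k-e/z_k-2\gamma}{x_k}.$$
Using $2x_{k\pm1}=(q+q^{-1})x_k\pm(q-q^{-1})(z_k-e/z_k)$, we find that \eqref{lat} holds with
$$(A,B,C,D,c,d)=\Big(2e(q^{-1}-q),\ -\frac{1+q^2}{1-q^2},\ \frac{2q}{1-q^2},\ 0,\ -2\gamma,\ 0\Big).$$
Write $[k]=(1-q^k)/(1-q)$. After multiplying row $i$ by $(1-q^{\lambda_i})^{m-1}$, Corollary \ref{Qc} takes the following form.

\begin{corollary}\label{qcor}
For $f$ as in \eqref{abel} and $x_k=zq^k+e/(zq^k)$,
\begin{multline*}
\prod_{i<j}[\lambda_i+\lambda_j]\;Q_\lambda^f(x_0,\dots,x_n)\\
=\det_{1\le i,j\le m}\bigg([\lambda_i]^{m-j}\prod_{k=n+1}^{n+j-1}\Big(1-(1-q^{\lambda_i})\frac{\gamma+e/z_k}{x_k}\Big)\,Q^f_{(\lambda_i)}(x_0,\dots,x_{n+j-1})\bigg).
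\end{multline*}
\end{corollary}

Every entry is regular at $q=1$, and the case $e=\gamma=0$, $q=z=1$ is \eqref{one}. If $e=-\gamma^2$, the $j$-th factor in \eqref{abel} splits as $(q^jz-\gamma)(1+\gamma q^{\lambda-j}/z)$. Regrouping the factors gives
$$Q_\lambda^f(x)=Q_\lambda(x|a),\qquad a_j=\gamma(q^{-j}-q^j).$$

\subsection{Arithmetic progressions}

Let $x_k=z+kh$, and take the Rothe polynomials $f_\lambda(x)=x\prod_{j=1}^{\lambda-1}(x+\gamma\lambda-jh)$. Then \eqref{rec} holds with $y_\lambda=1/\lambda$, $\alpha_k=\gamma/x_k$ and $\beta_k=(\gamma-h)/x_k$. The constants in \eqref{lat} are given by $2(A,B,C,D,c,d)=(-h^2,-1,1,0,2\gamma-h,0)$.

\begin{corollary}\label{acor}
In this notation,
\begin{multline*}
\prod_{i<j}(\lambda_i+\lambda_j)\;Q_\lambda^f(x_0,\dots,x_n)\\
=\det_{1\le i,j\le m}\bigg(\lambda_i^{m-j}\prod_{k=n+1}^{n+j-1}\Big(1+\frac{(\gamma-h)\lambda_i}{x_k}\Big)\,Q^f_{(\lambda_i)}(x_0,\dots,x_{n+j-1})\bigg).
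\end{multline*}
\end{corollary}

For $\gamma=0$ we have $Q^f_\lambda=Q_\lambda(x|a)$ with $a_j=jh$. If also $h=1$, these are the factorial $Q$-polynomials. Up to an explicit factor, their value at a strict partition $\mu$ counts standard shifted tableaux of shape $\mu/\lambda$ \cite[Section 7]{I}. Thus Corollary \ref{acor} gives a determinant for that number whenever the parts of $\mu$ are consecutive integers.

\subsection{Elliptic lattices}

Let $\sn$ be Jacobi's function with modulus $\nu$ and periods $4K$, $2iK'$. Put $u_k=u+kh$, $x_k=\sn u_k$ and
$$f_\lambda(x)=\prod_{j=1}^\lambda\frac{x-\sn((j-1)h)}{1-\nu x\sn(jh)},\qquad
b(u)=\frac{1+\nu\sn^2u+\sn'u}{\sn u}.$$
Up to normalization, the $Q^f_\lambda$ are among the inhomogeneous symmetric rational functions of Borodin and Petrov \cite{BP}, with Hall--Littlewood parameter $-1$.

The only poles of $b$ are simple poles at $0$ and $2K+iK'$. Hence $b(u)=b(v)$ exactly when $u\equiv v$ or $u\equiv2K+iK'-v$. We claim that
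\begin{equation}\label{ell}
\frac{f_\lambda(\sn(u+h))}{f_\lambda(\sn u)}=\frac{b(\lambda h)-b(2K-u)}{b(\lambda h)-b(u+h)}.
\end{equation}
Indeed, recall that $\sn(2K-u)=\sn u$ and $\nu\sn u\sn(u+iK')=1$. It follows that both sides have zeros exactly at
$$-h,\quad2K-\lambda h,\quad iK'+\lambda h,\quad2K+iK'-h,$$
and poles exactly at
$$(\lambda-1)h,\quad2K,\quad iK',\quad2K+iK'-(\lambda+1)h,$$
all of them simple. Both sides equal $1$ at $u=K-h/2$, which proves \eqref{ell}.

Thus \eqref{rec} holds with $y_\lambda=b(\lambda h)$ and
$$\alpha_k=\frac{\sn'u_k-1-\nu x_k^2}{x_k},\qquad\beta_k=\frac{-\sn'u_k-1-\nu x_k^2}{x_k}.$$
With $\sigma=\sn h$, the addition theorem gives
$$x_{k\pm1}=\frac{x_k\sn'h\pm\sigma\sn'u_k}{1-\nu^2\sigma^2x_k^2},\qquad x_{k+1}x_{k-1}=\frac{x_k^2-\sigma^2}{1-\nu^2\sigma^2x_k^2}.$$
Hence \eqref{lat} holds with $(A,B,C,D,c,d)=(-\sigma,-\sigma^{-1}\sn'h,\sigma^{-1},-\nu^2\sigma,-1,-\nu)$.

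\begin{corollary}\label{ecor}
For $x_k=\sn(u+kh)$, and $f$ and $b$ as above,
\begin{multline*}
\prod_{i<j}\big(b(\lambda_ih)+b(\lambda_jh)\big)\,Q_\lambda^f(x_0,\dots,x_n)\\
=\det_{1\le i,j\le m}\bigg(\prod_{k=n+1}^{n+j-1}\big(b(\lambda_ih)-b(u+kh)\big)\,Q^f_{(\lambda_i)}(x_0,\dots,x_{n+j-1})\bigg).
\end{multline*}
\end{corollary}

\section{A pfaffian hypergeometric sum with a free parameter}\label{hys}

Take
$$x_k=\frac{1+aq^k}{1-aq^k},\qquad\alpha_k=\frac{1-x_k^2}{2x_k},\qquad\beta_k=0.$$
With $\tau=(1-q)/(1+q)$, we have $x_{k\pm1}=(x_k\pm\tau)/(1\pm\tau x_k)$. This gives \eqref{lat} with
$$4\tau\,(A,B,C,D,c,d)=(-\tau^2,\ \tau^2-1,\ 1,\ -\tau^2,\ \tau,\ -\tau).$$
Put $y=2s/(1-s^2)$. In standard notation for $q$-shifted factorials,
$$S_{jk}=\frac{a(q^j-q^k)}{1-a^2q^{j+k}},\qquad U_k(y)=y^n\,\frac{(a/s,-as;q)_k}{(a,-a;q)_k},$$
$$w_k=\frac{(a^2q;q)_n}{a^n(q;q)_n}\,\frac{1-a^2}{1-a^2q^{2k}}\,\frac{(q^{-n},a^2q^{n+1};q)_k}{(q,a^2;q)_k}\,q^k.$$
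Hence $p_n(y_1,\dots,y_m)=(y_1\dotsm y_m)^nR_n(s_1,\dots,s_m)$, where
\begin{multline*}
R_n(s_1,\dots,s_m)=\bigg(\frac{(a^2q;q)_n}{a^n(q;q)_n}\bigg)^m\sum_{k_1,\dots,k_m=0}^n\,\prod_{1\le i<j\le m}\frac{a(q^{k_j}-q^{k_i})}{1-a^2q^{k_i+k_j}}\\
\times\prod_{i=1}^m\frac{(q^{-n},a^2q^{n+1},a/s_i,-as_i;q)_{k_i}}{(q,a^2,aq,-aq;q)_{k_i}}\,q^{k_i}.
\end{multline*}
For $m=1$ this is a balanced ${}_4\phi_3$, that is, an Askey--Wilson polynomial. Theorem \ref{main} expresses the multiple sum through these polynomials.

\begin{corollary}\label{hcor}
One has
$$\prod_{i<j}(s_i+s_j)(1-s_is_j)\;R_n(s_1,\dots,s_m)=\det_{1\le i,j\le m}\big(s_i^{j-1}(1-s_i^2)^{m-j}R_{n+j-1}(s_i)\big).$$
\end{corollary}

When $a=\sqrt q$, one has $P_n(s^2)=s^nR_n(s)$ in one variable \cite[Section 2.3]{R}. Comparing Corollary \ref{hcor} with \eqref{geo} then yields
$$P_n(s_1^2,\dots,s_m^2)=\prod_{i=1}^ms_i^n\prod_{i<j}\frac{s_i+s_j}{1+s_is_j}\;R_n(s_1,\dots,s_m),$$
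which is \cite[Theorem 6.1]{R}.

\section{A converse for a single alphabet}\label{sis}

Corollary \ref{anyf} uses all segments of an ordered alphabet. For Ivanov's polynomials, one unordered alphabet is enough. We use the convention $Q_{(\lambda,0)}=Q_{(\lambda)}$.

\begin{theorem}\label{single}
Let $x_0,\dots,x_n$ be admissible, with $n\ge5$. Let $a_0=0,a_1,a_2,\dots$ satisfy $a_j\ne x_k$ for all $j,k$. The following are equivalent.
\begin{enumerate}
\item[(a)] There are distinct numbers $\eta_0=0,\eta_1,\dots$ and sequences $F,G$ such that
$$(\eta_\lambda+\eta_\mu)\,Q_{(\lambda,\mu)}(x|a)=F_\lambda G_\mu-G_\lambda F_\mu,\qquad\lambda>\mu\ge0.$$
\item[(b)] After reordering the $x_k$, either
$$a_j=\gamma(q^{-j}-q^j),\qquad x_k=zq^k-\gamma^2/(zq^k),$$
where $q\neq0$ is not a root of unity, or
$$a_j=jh,\qquad x_k=z+kh.$$
\end{enumerate}
\end{theorem}

In case (b), Corollaries \ref{qcor} and \ref{acor} give the determinant formula for any number of rows. For ordinary $Q$-polynomials all $a_j$ vanish, and only geometric progressions remain.

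\begin{proof}
Assume the first case of (b). By Corollary \ref{qcor},
$$[\lambda+\mu]\,Q_{(\lambda,\mu)}=F_\lambda G_\mu-G_\lambda F_\mu,\qquad F_\lambda=[\lambda]\,Q_{(\lambda)}.$$
This extends to $\mu=0$ with $F_0=0$, $G_0=1$. Having rank at most two is a closed condition, so no genericity is needed. Dividing by $(1+q^\lambda)(1+q^\mu)$ gives (a), with $\eta_\lambda=(1-q^\lambda)/(1+q^\lambda)$. In the second case, use Corollary \ref{acor} and $\eta_\lambda=\lambda$.

Now assume (a). We proceed in four steps.

\emph{Step 1: a Hankel form.} Let $\cU$ be the span of the sequences $u_k=(f_\lambda(x_k))_{\lambda\ge0}$, where $f_\lambda(x)=\prod_{j<\lambda}(x-a_j)$. Any $n+1$ consecutive rows of $(f_\lambda(x_k))$ have non-zero determinant, by Vandermonde's evaluation. So the $u_k$ are independent, and no non-zero element of $\cU$ has finite support.

Put $S(u_j,u_k)=S_{jk}$. We claim that the conclusion of Lemma \ref{disp} holds for $\cU$. For odd $n$, Lemma \ref{wl} shows that $\langle f_\lambda,f_\mu\rangle$ is a reproducing kernel. It equals $Q_{(\lambda,\mu)}/4$ for $\lambda>\mu>0$ and $Q_{(\lambda)}/2$ for $\lambda>\mu=0$, so Lemma \ref{disp} applies.

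For even $n$, adjoin the letter $x_{n+1}=0$. This does not change the $Q$-polynomials, and Lemma \ref{wl}(b) and (c) remain valid by continuity. Thus Lemma \ref{disp} applies to $\cU^+=\cU\oplus\mathbb Cu_{n+1}$, where $u_{n+1}=(1,0,0,\dots)$. Let $f\in\cU_1^+$ and write $\eta f=\sum_kc_ku_k$. Since $\eta u_{n+1}=0$, we have $\sum_{k\le n}c_k=S(\eta f,u_{n+1})=0$. Evaluation at $\lambda=0$ gives $\sum_{k\le n+1}c_k=0$. Hence $\eta f\in\cU$. So $\cU_1=\cU\cap\cU_1^+$, and the claim follows.

Each of the successive conditions $\eta g\in\cU,\dots,\eta^ng\in\cU$ on $g\in\cU$ therefore lowers the dimension by at most one. Choose $g\ne0$ satisfying all of them. As $g$ has infinite support, $g,\eta g,\dots,\eta^ng$ is a basis of $\cU$. We may thus regard the $u_k$ as a basis of $V_n$, with
$$f_\lambda(x_k)=g_\lambda\,u_k(\eta_\lambda),\qquad g_\lambda\ne0,\qquad u_k(0)=1.$$
Under this identification, $S$ is a Hankel form.

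\emph{Step 2: the $\eta_\lambda$ form a M\"obius orbit.} Define $X$ on $V_n$ by $Xu_k=x_ku_k$. Since $xf_\lambda=a_\lambda f_\lambda+f_{\lambda+1}$,
\begin{equation}\label{X}
(Xu)(\eta_\lambda)=a_\lambda u(\eta_\lambda)+b_\lambda u(\eta_{\lambda+1}),\qquad b_\lambda=g_{\lambda+1}/g_\lambda\ne0.
\end{equation}
For $0\le i<n$, the polynomial $N_i=X(\eta^{i+1})-\eta X(\eta^i)$ has degree at most $n+1$, and
$$N_i(\eta_\lambda)=b_\lambda(\eta_{\lambda+1}-\eta_\lambda)\,\eta_{\lambda+1}^i.$$
Hence $\sigma=N_1/N_0$ satisfies $\sigma(\eta_\lambda)=\eta_{\lambda+1}$ and $\sigma(\eta)^{n-1}=N_{n-1}/N_0$. Its degree is at most $(n+1)/(n-1)<2$, so it is a M\"obius map with an infinite orbit.

Choose a M\"obius coordinate $\zeta$ such that $\eta_\lambda$ corresponds to $\zeta_\lambda$, where either
$$\sigma\zeta=q\zeta,\quad\zeta_\lambda=q^\lambda,\qquad\text{or}\qquad\sigma\zeta=\zeta+1,\quad\zeta_\lambda=\lambda.$$
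In the first case, $q$ is not a root of unity. After absorbing the $n$-th power of a linear factor into $g$, the space $V_n$ consists of polynomials in $\zeta$, and \eqref{X} keeps its form. Define $N_i$ anew using $\zeta$. Then $N_{n-1}=N_0\cdot(\sigma\zeta)^{n-1}$ gives $\deg N_0\le2$, and
$$(Xu)(\zeta)=a(\zeta)u(\zeta)+b(\zeta)u(\sigma\zeta),\qquad b=\frac{N_0}{\sigma\zeta-\zeta},\quad a=X(1)-b,$$
with $a(\zeta_\lambda)=a_\lambda$.

\emph{Step 3: the eigenvectors.} Factor $b=\ell\ell'/\zeta$ in the first case and $b=\ell\ell'$ in the second, where $\ell=\ell_0+\ell_1\zeta$ and $\ell'=\ell_0'+\ell_1'\zeta$ are non-zero. Since $X(1)$ and $X(\zeta^n)$ lie in $V_n$, there is a constant $\omega$ such that, respectively,
$$a(\zeta)=\omega-q^n\ell_1\ell_1'\zeta-\ell_0\ell_0'/\zeta,\qquad a(\zeta)=\omega-n\ell_1\ell_1'\zeta-\ell(\zeta)\ell'(\zeta).$$
By telescoping, the products
\begin{equation}\label{eig}
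\prod_{j=0}^{k-1}\ell(\sigma^j\zeta)\prod_{j=0}^{n-k-1}\ell'(\sigma^j\zeta),\qquad0\le k\le n,
\end{equation}
are eigenvectors of $X$. The eigenvalues are, respectively,
\begin{equation}\label{ev}
\omega+\ell_1\ell_0'q^k+\ell_0\ell_1'q^{n-k},\qquad\omega+k\ell_1\ell_0'+(n-k)\ell_0\ell_1'+k(n-k)\ell_1\ell_1'.
\end{equation}
For generic $\ell$ and $\ell'$, the products \eqref{eig} form a basis by \eqref{van}. By continuity, \eqref{ev} always lists the eigenvalues with multiplicity. We may therefore order the letters so that $x_k$ is given by \eqref{ev}. As the letters are distinct, $u_k$ is proportional to \eqref{eig}.

\emph{Step 4: symmetry of the lattice.} Returning to the variable $\eta$ and using $u_k(0)=1$, we get
$$u_k(\eta)=\prod_{j=0}^{k-1}(1+\alpha_j\eta)\prod_{j=k+1}^n(1+\beta_j\eta)=\eta^nU_k(1/\eta).$$
Here $1+\alpha_j\eta$ comes from $\ell(\sigma^j\zeta)$, and $1+\beta_j\eta$ from $\ell'(\sigma^{n-j}\zeta)$. Independence of the $u_k$ gives \eqref{nd} for $j\le n$. The Hankel property is preserved by $u\mapsto y^nu(1/y)$. So Proposition \ref{key} gives \eqref{lat} for $0\le k<n$.

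Suppose that $\Phi=0$. Then $\alpha_k=\beta_k$ for $k=1,2$. If $\theta,\theta'\in\mathbb P^1$ are the zeros of $\ell,\ell'$, this means that $\theta'=\sigma^{n-2}\theta=\sigma^{n-4}\theta$. So $\theta=\theta'$ is a fixed point of $\sigma$, and all $u_k$ coincide, a contradiction. Hence $\Phi\ne0$.

Put $s_k=x_k+x_{k+1}$. By \eqref{ev}, $x_kx_{k+1}=\Pi(s_k)$, where, respectively,
$$\Pi(s)=\frac{qs^2+(1-q)^2\omega s}{(1+q)^2}+\text{const},\qquad\Pi(s)=\frac{s^2+2\ell_1\ell_1's}{4}+\text{const}.$$
The pairs $\{x_k,x_{k+1}\}$ are distinct, so the $s_k$ are distinct. Thus the polynomial
$$A+2(B-C)\Pi(s)+Cs^2+D\,\Pi(s)^2,$$
of degree at most four, has $n\ge5$ zeros and vanishes identically. Hence $D=0$. Since $\Phi\ne0$, it follows that $B\ne C$ and that $\Pi$ is even.

In the first case, this gives $\omega=0$. As $a(1)=a_0=0$, we may put $\gamma=q^n\ell_1\ell_1'=-\ell_0\ell_0'$. Then $a_j=\gamma(q^{-j}-q^j)$ and $x_k=zq^k+z'q^{-k}$ with $zz'=-\gamma^2$. This is (b), after replacing $q$ by $q^{-1}$ if $z=0$.

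In the second case, $\ell_1\ell_1'=0$. As $a(0)=a_0=0$, we get $a_j=jh$ with $h=-\ell_1\ell_0'-\ell_0\ell_1'$. By \eqref{ev}, the $x_k$ form an arithmetic progression with difference $\pm h$. Reversing their order if necessary gives (b).
\end{proof}

\end{document}
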